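\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_2}
\newcommand{\A}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rd}{rd}

\begin{document}

\title[Tate's theorem up to dimension seven]{Tate's theorem on mod $2$ Galois representations up to dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
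\subjclass[2020]{Primary 11F80, 11S15; Secondary 11R32}

\begin{abstract}
Let $\rho$ be a semisimple $n$-dimensional representation of
$\Gal(\overline\Q/\Q)$ over $\Fb$ which is unramified at every odd prime.
Tate showed that $\rho$ is trivial if $n=2$. We prove that $\rho$ is trivial
for $n\le 7$, assuming the generalized Riemann hypothesis (GRH). If $\rho$ is
totally real, we prove the same for $n\le 8$ unconditionally, and for
$n\le 22$ under GRH. The main step is a bound for the ramification of a Galois
extension of $\Q_2$ which is logarithmic in the length of the Zassenhaus
filtration of its wild inertia group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\renewcommand\thetheorem{\thesection.\arabic{theorem}}

Put $G_\Q=\Gal(\overline\Q/\Q)$ and let $\Fb$ be an algebraic closure of
$\F_2$. A number field, or a representation of $G_\Q$, is called
\emph{unramified outside $2$} if no odd prime ramifies in it. No condition is
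imposed at infinity. A representation is \emph{totally real} if complex
conjugation acts trivially. By GRH we mean the Riemann hypothesis for Dedekind
zeta functions. Our main result is the following.

\begin{theorem}\label{thm:rep}
Let $\rho:G_\Q\to\GL_n(\Fb)$ be a continuous semisimple representation,
unramified outside $2$. Then $\rho$ is trivial in each of the following cases:
\begin{enumerate}
\item $n\le 7$ and GRH holds;
\item $\rho$ is totally real and $n\le 8$;
\item $\rho$ is totally real, $n\le 22$ and GRH holds.
\end{enumerate}
\end{theorem}

Behind it lies a statement about number fields. Let $P$ be a finite $2$-group
and $I$ the augmentation ideal of $\F_2[P]$. The Zassenhaus filtration of $P$ is
$D_i(P)=\{g\in P: g-1\in I^i\}$. We call \emph{length} of $P$ the least integer
$m\ge0$ such that $D_{m+1}(P)=1$. A finite $2$-subgroup of $\GL_n(\Fb)$ has
length at most $n-1$.

\begin{theorem}\label{thm:field}
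Let $L/\Q$ be a finite Galois extension, unramified outside $2$, and let $m$ be
the length of its wild inertia groups at $2$. Then $[L:\Q]$ is a power of $2$ in
each of the following cases:
\begin{enumerate}
\item $m\le 5$ and GRH holds;
\item $L$ is totally real and $m\le 7$;
\item $L$ is totally real, $m\le 21$ and GRH holds.
\end{enumerate}
\end{theorem}

The case $n=2$ of Theorem \ref{thm:rep} was proved unconditionally by Tate
\cite{Tate}, and it was the first known case of Serre's modularity conjecture.
What survives in higher dimension is part of the finiteness problem raised by
Khare \cite{Khare} and Moon \cite{Moon}. The closest earlier result is that of
Ghitza and Yamauchi \cite{GY}, who refine arguments of Moon. Under GRH, they
treat $n\le 4$ in general and $n\le 8$ in the totally real case. Thus Theorem
\ref{thm:rep} replaces $4$ by $7$ and $8$ by $22$, and it removes GRH from their
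totally real range. In the direction of Theorem \ref{thm:field}, Harbater
\cite{Harbater} treats all Galois extensions of degree less than $272$, and
Jones \cite{Jones} excludes various simple groups, including several infinite
families. These last two results are unconditional.

\begin{remark}
Some bound on $n$ is necessary. Harbater \cite{Harbater} found an extension of
$\Q$ unramified outside $2$ with group $\F_{17}\rtimes\F_{17}^\times$, and this
group has an irreducible representation of dimension $16$ over $\Fb$. A
non-solvable extension was found by Demb\'el\'e \cite{Dembele}. Under GRH, the
least dimension of a nontrivial $\rho$ therefore lies between $8$ and $16$. We
do not determine it, and we cannot remove GRH from statements (1) and (3).
\end{remark}

As in Tate's proof, we compare an upper bound for a root discriminant with the
lower bounds coming from analytic number theory. Even under GRH, the latter give
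nothing above $8\pi e^{\gamma_0}=44.76\ldots$ for totally complex fields, where
$\gamma_0$ is Euler's constant. Iterating the estimate for elementary abelian
extensions gives the upper bound $2^{1+2\lceil\log_2n\rceil}$, which is $128$
already for $n=5$. So a better local estimate is needed. To state it, define an
increasing piecewise linear function on $[1,\infty)$ by
$$\lambda(x)=j+\frac{x}{2^j}\qquad\text{for } 2^j\le x\le 2^{j+1},\quad
j=0,1,2,\dots$$

\begin{theorem}\label{thm:local}
Let $m\ge1$ and let $L/\Q_2$ be a finite Galois extension, with group $G$, whose
wild inertia group has length at most $m$. Put $r=4m-2$ if the inertia group is
a $2$-group and $m\notin\{1,2,4,8,\dots\}$, and put $r=4m$ otherwise. Then:
\begin{enumerate}
\item $G^u=1$ for all $u>\lambda(r)-1$;
\item the different of $L/\Q_2$ has valuation less than $\lambda(r)$, where the
valuation of $2$ is $1$.
\end{enumerate}
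\end{theorem}

Since $\lambda(x)\le1+\log_2x$, the field cut out by $\rho$ has root
discriminant less than $8(n-1)$ for every $n\ge2$.

Ramification breaks of non-abelian $p$-extensions have been computed in
characteristic $p$ by Abrashkin \cite{Abrashkin}, for nilpotency class less than
$p$, and by Imai \cite{Imai}, for unitriangular groups. Logarithmic bounds
similar in form to ours were obtained by Caruso and Liu \cite{CL} for torsion
semi-stable representations with $p$ odd, and by \v Coupek \cite{Coupek} for mod
$p$ crystalline ones. Their parameter is a Hodge--Tate weight, whereas ours
depends only on the wild inertia group.

\medskip

The paper is arranged as follows. In Section \ref{sec:frob} we describe a
$2$-adic extension, over the cyclotomic tower, by a unipotent Frobenius equation
$\varphi(U)=QU$. This is a matrix form of Fontaine's $(\varphi,\Gamma)$-module
\cite{Fontaine90}. The main point is that the action of $5\in\Z_2^\times$ forces
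the poles of $Q$ to grow only linearly with the distance from the diagonal
(Proposition \ref{prop:poles}).

Section \ref{sec:ram} deduces Theorem \ref{thm:local}. It uses the principle
that the solutions of such an equation are determined at a finite precision
governed by its poles, as in \cite[\S2.3]{CL} and \cite[\S4]{Coupek}. We apply
this principle by a connectedness argument on a disc, in the manner of Abbes and
Saito \cite{AS}.

Section \ref{sec:global} contains the global argument. Following a device used
by Fontaine \cite{Fontaine85}, we first enlarge $L$ by a known extension obeying
the same ramification bound. Only a few small groups then remain to be excluded.
Section \ref{sec:cons} gives applications to reductive groups, $2$-adic
representations and abelian threefolds.

\subsubsection*{Conventions}
Ramification groups and Herbrand functions are normalized as in
\cite[Chap.~IV]{Serre}. The root discriminant of a number field $L$ is
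$\rd(L)=|d_L|^{1/[L:\Q]}$. For a finite group $G$, we write $O^2(G)$ for the
smallest normal subgroup of $2$-power index, and $\gamma_i(G)$ for the terms of
the lower central series.

\section{The Frobenius equation attached to a $2$-adic extension}\label{sec:frob}
\renewcommand\thetheorem{\thesubsection.\arabic{theorem}}

After some preliminaries on $2$-groups and fields of norms, we construct the
element $Q$ mentioned above and bound its poles.

\subsection{Basic properties of the length}\label{ss:length}

Let $P$ be a finite $2$-group. We use two classical formulas of Lazard and
Jennings \cite[Chap.~11 and 12]{DDMS}:
\begin{equation}\label{eq:jennings}
D_n(P)=\prod_{i2^j\ge n}\gamma_i(P)^{2^j},\qquad
\sum_{n\ge0}\dim(I^n/I^{n+1})\,T^n=\prod_{n\ge1}(1+T^n)^{d_n},
\end{equation}
where $2^{d_n}=(D_n(P):D_{n+1}(P))$. They also hold for finitely generated
pro-$2$ groups.

By the first formula, the class of groups of length at most $m$ is closed under
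subgroups, quotients and finite products. It also shows that a cyclic group of
order $2^s>1$ has length $2^{s-1}$. Suppose that $P$ acts faithfully on a vector
space $V$ of characteristic $2$ and that $I^{m+1}V=0$. Then $P$ has length at
most $m$, by definition. This applies with $m=\dim V-1$.

\begin{lemma}\label{lem:32}
A $2$-group $P$ of order at most $32$ has length at most $16$. If its length is
less than $8$, then it is at most $4$.
\end{lemma}

\begin{proof}
We have $|\gamma_2|\le8$, $|\gamma_3|\le4$ and $\gamma_5=1$, so $D_{17}(P)=1$ by
\eqref{eq:jennings}. If $D_8(P)=1$, then $P$ has exponent at most $8$. A group
of order $32$ with $|\gamma_2|=8$ is dihedral, semidihedral or generalized
quaternion, and so has an element of order $16$. Hence $|\gamma_2|\le4$ and
$|\gamma_3|\le2$, and $D_5(P)=P^8\gamma_2^4\gamma_3^2\gamma_5=1$.
\end{proof}

\subsection{The cyclotomic tower}\label{ss:tower}

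Theorem \ref{thm:local} only concerns inertia groups. We therefore replace
$\Q_2$ by the completion $K$ of its maximal unramified extension, with residue
field $k=\Fb$. Until the end of \S\ref{ss:prooflocal}, $L/K$ is a finite Galois
extension with group $G$. Its wild inertia group $P$ has length at most $m$. We
put $K'=L^P$ and $e=[K':K]$, which is odd.

Let $K_\infty=K(\mu_{2^\infty})$ and $\Gamma=\Gal(K_\infty/K)=\Z_2^\times$. The
Herbrand function $\psi$ of $K_\infty/K$ is linear between consecutive integers
and satisfies $\psi(j)=2^j-1$. In other words,
\begin{equation}\label{eq:psi}
\lambda(\psi(u)+1)=u+1\qquad(u\ge0).
\end{equation}
Put
$$\cG=\Gal(LK_\infty/K),\qquad \cP=\Gal(LK_\infty/K'),$$
$$H=\Gal(LK_\infty/K_\infty),\qquad P_0=H\cap\cP.$$
Since $e$ is odd, $\cP/P_0=\Gamma$. For $u>0$ we have $\cG^u\subset\cP$.

Let $E\subset E'\subset F$ be the fields of norms \cite{W} of $K_\infty\subset
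K'K_\infty\subset LK_\infty$. The group $\cG$ acts continuously on $F=k((t))$ by
$k$-automorphisms, and
$$\Gal(F/E)=H,\qquad \Gal(F/E')=P_0.$$
We have $E=k((X))$ with $\gamma(X)=(1+X)^\gamma-1$ for $\gamma\in\Gamma$, and
$E'=k((Y))$ with $Y^e=X$. As $\Gamma$ is a pro-$2$ group, it acts on $E'$ by
\begin{equation}\label{eq:Y}
\gamma(Y)=Y\cdot(\gamma(X)/X)^{1/e},
\end{equation}
where the root is the one congruent to $1$. Let $v$ be the valuation of $F$ with
$v(X)=1$. Then $v(t)=1/|H|$, and
\begin{equation}\label{eq:gammaX}
v(\gamma(X)-X)=2^{\operatorname{ord}_2(\gamma-1)}.
\end{equation}

Put $\Psi(u)=\int_0^u(\cG:\cG^s)\,ds$. By \cite[Cor.~3.3.4]{W}, for $u\ge0$ we
have
\begin{equation}\label{eq:W}
\cG^u=\{g\in\cG:\ v(gt-t)\ge(\Psi(u)+1)\,v(t)\}.
\end{equation}

\begin{lemma}\label{lem:herbrand}
For $u\ge0$ we have $\cG^u\cap H=H^{\psi(u)}$ and
$$\sum_{h\in H}\min\bigl(v(ht-t),\,(\Psi(u)+1)v(t)\bigr)=\psi(u)+1.$$
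\end{lemma}

\begin{proof}
By \eqref{eq:W}, $\cG^u\cap H$ is the lower ramification group $H_{\Psi(u)}$.
Hence $(\cG:\cG^u)=(\Gamma:\Gamma^u)(H:H_{\Psi(u)})$. Let $\phi_{F/E}$ be the
Herbrand function converting the lower numbering on $H$ to the upper one. The
last equality says that $\phi_{F/E}\circ\Psi$ and $\psi$ have the same
derivative, so they are equal. This gives the first assertion. By
\cite[Chap.~IV, Lemma 3]{Serre}, the sum is $\phi_{F/E}(\Psi(u))+1$.
\end{proof}

\subsection{The elements $Q$ and $B_\gamma$}

The group $P$ acts faithfully on $V=\F_2[P]/I^{m+1}$. Choose a decomposition
$V=V_0\oplus\dots\oplus V_m$ with $I^iV=\bigoplus_{j\ge i}V_j$. For $j\ge1$, let
$\A_j$ be the space of endomorphisms of $V$ that map each $V_i$ into $V_{i+j}$.
We obtain a graded $\F_2$-algebra and an injective homomorphism
$$\A=\F_2\oplus\A_+,\qquad \A_+=\A_1\oplus\dots\oplus\A_m,\qquad
\eta:P\to1+\A_+.$$
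We also regard $\eta$ as a homomorphism on $\cP$.

For $Z\in\A\otimes F$, write $Z_j$ for its component of degree $j$. Let $v(Z)$ be
the least valuation of its coordinates in an $\F_2$-basis of $\A$. The group
$\cG$ and the squaring map $\varphi$ act on $\A\otimes F$ through the second
factor, as ring endomorphisms. We shall often use the following observation:
\begin{equation}\label{eq:half}
\text{if } v(Z)<0,\text{ then } v(\varphi(Z)-Z)=2v(Z).
\end{equation}

Choose $\xi\in F$ of trace $1$ over $E'$ and put
$U=\sum_{h\in P_0}h(\xi)\,\eta(h)^{-1}$. Then
\begin{equation}\label{eq:U}
U\in1+\A_+\otimes F,\qquad h(U)=U\eta(h)\quad(h\in P_0).
\end{equation}
For any $U$ satisfying \eqref{eq:U}, define $Q$ and $B_g$, for $g\in\cP$, by
\begin{equation}\label{eq:QB}
\varphi(U)=QU,\qquad g(U)=B_g\,U\,\eta(g).
\end{equation}
These elements are fixed by $P_0$, so they lie in $1+\A_+\otimes E'$. Moreover
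$B_g$ depends only on the image $\gamma$ of $g$ in $\Gamma$, and it does so
continuously. We denote it by $B_\gamma$. From \eqref{eq:QB} we get
\begin{equation}\label{eq:cocycle}
B_{\gamma\gamma'}=\gamma(B_{\gamma'})B_\gamma,\qquad
\gamma(Q)B_\gamma=\varphi(B_\gamma)Q.
\end{equation}

The \emph{odd part} of a Laurent series in $Y$ is the sum of its terms of odd
degree. We call an element of $\A\otimes E'$ \emph{reduced} if it involves only
negative odd powers of $Y$.

\begin{lemma}
One can choose $U$ so that $Q_1,\dots,Q_m$ are reduced.
\end{lemma}

\begin{proof}
Replacing $U$ by $(1+C)U$, with $C\in\A_j\otimes E'$, adds $\varphi(C)-C$ to
$Q_j$ and does not change $Q_i$ for $i<j$. Since $k$ is algebraically closed,
every element of $E'$ is congruent modulo $(\varphi-1)E'$ to a reduced one. So
we may reduce $Q_1,Q_2,\dots,Q_m$ in turn.
\end{proof}

We fix such a $U$ from now on.

\subsection{The poles of $Q$ and $B_\gamma$}

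Put $\delta=3$ if $e=1$, and $\delta=1$ otherwise.

\begin{lemma}\label{lem:Q1}
We have $v(Q_1)\ge\delta-4$.
\end{lemma}

\begin{proof}
Let $f:\A_1\to\F_2$ be a linear form. Put $z=f(U_1)$, $q=f(Q_1)$ and
$\chi(g)=f(\eta(g)_1)$. Then $\chi$ is a character of $P$, we have $z^2-z=q$,
and $h(z)=z+\chi(h)$ for $h\in P_0$. Suppose $q\ne0$ and put $b=-v(q)$. As $q$
is reduced, the Artin--Schreier extension $E'(z)/E'$ has ramification break
$eb$. So $\chi$ is nontrivial on $P_0^{eb}=H^b$.

A quadratic extension of $K'$ has break at most $2e$. Thus $\chi$ is trivial on
$P^{eu}=G^u$ for $u>2$. By Lemma \ref{lem:herbrand} it is trivial on
$H^{\psi(u)}$ for $u>2$. Hence $b\le\psi(2)=3$.

Now let $e=1$. Then $\chi$ cuts out $K(\sqrt a)$ or $K(\sqrt{2a})$ for some unit
$a$. Since $\sqrt2\in K_\infty$, it agrees on $H$ with the character of
$K(\sqrt a)/K$, whose break is at most $1$. Hence $b\le\psi(1)=1$.
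\end{proof}

For $c\in\{2,4\}$ and $Z\in\A\otimes F$, put
$$w_c(Z)=\min_{0\le j\le m}\bigl(v(Z_j)+cj\bigr).$$
These functions satisfy $w_c(ZZ')\ge w_c(Z)+w_c(Z')$ and $v(Z)\ge w_c(Z)-cm$. We
also have $w_4\ge w_2$ and $w_4(\varphi(Z))=2w_2(Z)$. Let $\sigma=5\in\Gamma$.

\begin{prop}\label{prop:poles}
We have $w_4(Q-1)\ge\delta$ and $w_2(B_\sigma-1)\ge2$.
\end{prop}

\begin{proof}
We have $\sigma(X)=X(1+X^3+X^4)$. If $a$ is odd, then $a/e$ is a $2$-adic unit,
and \eqref{eq:Y} gives
$$\sigma(Y^{a})-Y^{a}\in Y^{a}\bigl(X^3+X^4+X^6\F_2[[X]]\bigr).$$
Here $Y^aX^3$ has even degree in $Y$, and $Y^aX^4$ has odd degree. Therefore, for
every nonzero reduced $Z$,
\begin{equation}\label{eq:odd}
v((\sigma-1)Z)=v(Z)+3,\qquad
v\bigl(\text{odd part of }(\sigma-1)Z\bigr)=v(Z)+4.
\end{equation}

Write $B=B_\sigma$, with components $B_j$. We prove by induction on $j\ge1$ that
\begin{equation}\label{eq:induction}
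v(Q_j)\ge\delta-4j,\qquad v(B_j)\ge2-2j.
\end{equation}
In degree $j$, the identity $\sigma(Q)B=\varphi(B)Q$ reads
\begin{equation}\label{eq:degj}
(\sigma-1)Q_j+(\varphi-1)B_j=R_j,
\end{equation}
where
$$R_j=\sum_{0<i<j}\bigl(\sigma(Q_i)B_{j-i}+\varphi(B_{j-i})Q_i\bigr).$$
For $j=1$, the bound on $Q_1$ is Lemma \ref{lem:Q1}. By \eqref{eq:odd}, the
element $(\varphi-1)B_1=(\sigma-1)Q_1$ is then integral. So $B_1$ is integral by
\eqref{eq:half}.

Let $j\ge2$ and assume \eqref{eq:induction} in smaller degrees. Then
$v(R_j)\ge\delta+4-4j$. Suppose that $\alpha=-v(Q_j)$ exceeds $4j-\delta$. Then
$\alpha>5$ and $v(R_j)>4-\alpha$. By \eqref{eq:odd} and \eqref{eq:degj}, the
element $(\varphi-1)B_j$ has valuation $3-\alpha$. Hence
$$v(B_j)=\frac{3-\alpha}{2}>4-\alpha.$$
Now take odd parts in \eqref{eq:degj}. That of $\varphi(B_j)$ is zero. Those of
$B_j$ and $R_j$ have valuation greater than $4-\alpha$. That of $(\sigma-1)Q_j$
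has valuation exactly $4-\alpha$, by \eqref{eq:odd}. This is a contradiction, so
$v(Q_j)\ge\delta-4j$.

Equation \eqref{eq:degj} now gives $v((\varphi-1)B_j)\ge\delta+3-4j\ge4-4j$.
Thus $v(B_j)\ge2-2j$ by \eqref{eq:half}.
\end{proof}

The second estimate below is analogous to one for Wach modules in
\cite[\S3]{Coupek}.

\begin{co}\label{co:UB}
\begin{enumerate}
\item We have $w_2(U)\ge0$ and $w_2(U^{-1})\ge0$.
\item If $s\ge0$ and $\gamma\in1+2^{s+2}\Z_2$, then $w_2(B_\gamma-1)\ge2^{s+1}$.
\end{enumerate}
\end{co}

\begin{proof}
(1) We have $(\varphi-1)U_j=\sum_{i=1}^jQ_iU_{j-i}$. By induction on $j$, the
right-hand side has valuation at least $-4j$, and so $v(U_j)\ge-2j$. The bound
for $U^{-1}=\sum_{i\ge0}(1-U)^i$ follows.

(2) By \eqref{eq:cocycle}, the elements $\gamma$ satisfying the inequality form
a closed subgroup of $\Gamma$. So it suffices to treat $\gamma=\sigma^{2^s}$.
The case $s=0$ is Proposition \ref{prop:poles}. To pass from $s$ to $s+1$, write
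$$B_{\gamma^2}-1=\bigl((\gamma-1)(B_\gamma-1)\bigr)B_\gamma+(B_\gamma-1)^2.$$
By \eqref{eq:Y} and \eqref{eq:gammaX}, the operator $\gamma-1$ raises valuations
on $E'$ by at least $2^{s+2}-1$. Hence both terms have $w_2\ge2^{s+2}$.
\end{proof}

\section{The local bound}\label{sec:ram}

We now show that an element of a deep ramification group moves $Q$ too little to
act nontrivially on the solutions of $\varphi(U)=QU$.

\subsection{Proof of Theorem \ref{thm:local}}\label{ss:prooflocal}

Fix $u>\lambda(r)-1$ and $g\in\cG^u$. Since $\cG^u$ maps onto $G^u\subset P$ and
$\eta$ is injective on $P$, it is enough to prove $\eta(g)=1$. Put
$x=\psi(u)+1$. By \eqref{eq:psi} and the definitions of $r$ and $\delta$,
\begin{equation}\label{eq:x}
x>r\ge4m+1-\delta.
\end{equation}

Let $F\langle\theta\rangle$ be the ring of power series in $\theta$ whose
coefficients lie in $F$ and tend to $0$. We extend $v$ to it by taking the least
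valuation of the coefficients. Its ring of integral elements reduces to
$k[\theta]$. We define $v$, $w_c$ and $\varphi$ on
$\A\otimes F\langle\theta\rangle$ as before.

By \eqref{eq:W} we have $v(gt-t)>v(t)$. So there is a continuous $k$-algebra
homomorphism
$$\iota:F\to F\langle\theta\rangle,\qquad t\mapsto t+\theta(gt-t),$$
and $v(\iota(y)-y)>v(y)$ for every $y\ne0$. In particular $\iota$ preserves
valuations. It specializes to the identity at $\theta=0$ and to $g$ at
$\theta=1$.

\begin{lemma}\label{lem:iota}
We have $v(\iota(X)-X)\ge x$ and $w_4(\iota(Q)-Q)>4m$.
\end{lemma}

\begin{proof}
Write $X=a(t)$ with $a\in k[[T]]$. The series $a(T)-X$ has Weierstrass degree
$|H|$ and vanishes at the points $ht$ for $h\in H$. So it is a unit times
$\prod_{h\in H}(T-ht)$. Substituting $T=\iota(t)$, we find
$$v(\iota(X)-X)=\sum_{h\in H}\min\bigl(v(ht-t),\,v(gt-t)\bigr)\ge x,$$
by \eqref{eq:W} and Lemma \ref{lem:herbrand}.

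The element $\iota(Y)/Y$ is congruent to $1$, and its $e$-th power is
$\iota(X)/X$. As $e$ is odd, $v(\iota(Y)/Y-1)\ge x-1$. Hence
$v(\iota(y)-y)\ge v(y)+x-1$ for all $y\in E'$. Proposition \ref{prop:poles} and
\eqref{eq:x} now give $w_4(\iota(Q)-Q)\ge\delta+x-1>4m$.
\end{proof}

\begin{lemma}\label{lem:connected}
We have $v(U^{-1}g(U)-1)>0$.
\end{lemma}

\begin{proof}
Put $Z=U^{-1}\iota(U)$. From $\varphi(U)=QU$ we get
$$\varphi(Z)-Z=\varphi(U)^{-1}\bigl(\iota(Q)-Q\bigr)\iota(U).$$
The two outer factors have $w_4\ge0$ by Corollary \ref{co:UB}(1). So Lemma
\ref{lem:iota} gives $v(\varphi(Z)-Z)>0$. Each coordinate of $Z$ is therefore
integral, and its reduction is an idempotent of $k[\theta]$, that is, $0$ or $1$.
Thus the values of $Z$ at $\theta=0$ and $\theta=1$ have the same reduction.
These values are $1$ and $U^{-1}g(U)$.
\end{proof}

\begin{lemma}\label{lem:gamma}
We have $v(U^{-1}B_gU-1)>0$.
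\end{lemma}

\begin{proof}
Let $\gamma$ be the image of $g$ in $\Gamma$. We may assume $\gamma\ne1$.
Specializing Lemma \ref{lem:iota} at $\theta=1$ and using \eqref{eq:gammaX}, we
see that $2^{\operatorname{ord}_2(\gamma-1)}>r$.

This power of $2$ is greater than $4m$. That is clear if $r=4m$. If $r=4m-2$, it
holds because neither $4m-1$ nor $4m$ is a power of $2$. Writing
$\operatorname{ord}_2(\gamma-1)=s+2$, we thus have $2^{s+1}>2m$. By Corollary
\ref{co:UB}, $w_2(U^{-1}(B_\gamma-1)U)>2m$, and the lemma follows.
\end{proof}

By \eqref{eq:QB} we have $U^{-1}g(U)=(U^{-1}B_gU)\,\eta(g)$. The last two lemmas
give $v(\eta(g)-1)>0$. The coordinates of $\eta(g)$ lie in $\F_2$, so
$\eta(g)=1$. This proves (1). Assertion (2) follows, because by
\cite[Chap.~IV, Prop.~4]{Serre} the valuation of the different is
$$\int_{-1}^{\infty}\Bigl(1-\frac1{|G^u|}\Bigr)\,du<\lambda(r).$$
This completes the proof of Theorem \ref{thm:local}.

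\subsection{A remark on sharpness}

Let $m=2^s$ and let $\zeta$ be a primitive $2^{s+3}$-th root of unity. The
extension $\Q_2(\zeta+\zeta^{-1})/\Q_2$ is cyclic of degree $2^{s+1}$, so its
group has length $m$. Its last upper break is $s+2=\lambda(4m)-1$. Hence Theorem
\ref{thm:local}(1) is optimal whenever $m$ is a power of $2$.

\section{Number fields unramified outside $2$}\label{sec:global}

In this section we prove Theorems \ref{thm:field} and \ref{thm:rep}. Let $L/\Q$
be a finite Galois extension unramified outside $2$. We call \emph{wild length}
of $L$ the length of its wild inertia groups at $2$. By \S\ref{ss:length}, a
bound on the wild length passes to Galois subfields and to composita. With $r$
as in Theorem \ref{thm:local}, we have
\begin{equation}\label{eq:rd}
\rd(L)<2^{\lambda(r)}.
\end{equation}

We shall use the following known results.
\begin{itemize}
\item[(A)] (Markshaitis \cite{Mark}.) The Galois group of the maximal pro-$2$
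extension of $\Q$ unramified outside $2$ is the free pro-$2$ product
$(\Z/2\Z)*\Z_2$.
\item[(B)] (Harbater \cite[Th.~2.25]{Harbater}.) A Galois extension of $\Q$
unramified outside $2$ of degree less than $272$ has degree a power of $2$.
\item[(C)] (van der Linden \cite{vdL}.) The maximal real subfield of
$\Q(\mu_{128})$ has class number $1$.
\item[(D)] (See \cite{Atlas}.) The non-abelian simple groups of order less than
$3420$ are $A_5$, $A_6$, $A_7$ and $\PSL_2(\F_q)$ for $q=7,8,11,13,17$. None has
an automorphism group of order divisible by $64$. Only $A_5$ has order less than
$168$.
\end{itemize}

\subsection{Some $2$-extensions of $\Q$}

Let $C_s$ be the maximal real subfield of $\Q(\mu_{2^{s+2}})$. It is cyclic of
degree $2^s$, and has wild length $2^{s-1}$ for $s\ge1$.

\begin{lemma}\label{lem:twoext}
Let $M/\Q$ be Galois of $2$-power degree and unramified outside $2$.
\begin{enumerate}
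\item The prime $2$ is totally ramified in $M$.
\item An abelian extension of $M$ of odd degree which is unramified outside $2$
is unramified everywhere.
\item If $M$ is totally real, then it is one of the fields $C_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an inertia group at $2$ were a proper subgroup, it would lie in a subgroup of
index $2$. This would give a quadratic field in which no prime ramifies, so (1)
holds. The completion of $M$ at $2$ thus has residue field $\F_2$, and its unit
group is a pro-$2$ group. Local class field theory then gives (2). In (3), the
only possible quadratic subfield is $\Q(\sqrt2)$. So $M/\Q$ is cyclic, and we
conclude by the Kronecker--Weber theorem.
\end{proof}

\begin{lemma}\label{lem:M}
There are Galois extensions $M_5$ and $M_6$ of $\Q$, unramified outside $2$, of
degrees $2^{10}$ and $2^{13}$, and of wild length at most $5$ and $6$
respectively.
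\end{lemma}

\begin{proof}
Let $\Pi$ be the group in (A), and let $M_m$ be the fixed field of
$D_{m+1}(\Pi)$. The completed group algebra of $\Pi$ over $\F_2$ is
$\F_2\langle\!\langle a,b\rangle\!\rangle/(a^2)$. Counting the words in $a,b$
with no two consecutive letters $a$, we find that its Hilbert series is
$$\frac{1+T}{1-T-T^2}=1+2T+3T^2+5T^3+8T^4+13T^5+21T^6+\cdots.$$
By \eqref{eq:jennings} we get $(d_1,\dots,d_6)=(2,2,1,3,2,3)$. The first five
numbers add up to $10$, and all six to $13$.
\end{proof}

\subsection{Bounds for the degree}

We need six instances of Odlyzko's discriminant bounds. We derive them from the
explicit formula, so that they can be checked without tables.

\begin{prop}\label{prop:degree}
Let $L$ be a number field with $\rd(L)<2^{\lambda(r)}$. Under the stated
hypotheses, its degree is bounded as follows.
\begin{center}
\begin{tabular}{c|l|c|l|l}
 & hypotheses & $r$ & $\lambda(r)$ & $[L:\Q]$\\ \hline
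\textup{(a)} & GRH & $18$ & $5.125$ & $<11\,300$\\
\textup{(b)} & GRH & $20$ & $5.25$ & $<108\,000$\\
\textup{(c)} & GRH & $22$ & $5.375$ & $<26\,000\,000$\\
\textup{(d)} & GRH, $L$ totally real & $64$ & $7$ & $<4\,800$\\
\textup{(e)} & GRH, $L$ totally real & $84$ & $7.3125$ & $<86\,000$\\
\textup{(f)} & $L$ totally real & $28$ & $5.75$ & $<640$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Let $d=[L:\Q]$ and let $r_1$ be the number of real places. Put
$$\omega(y)=(1-y)\cos\pi y+\frac{\sin\pi y}{\pi}\quad(0\le y\le1),\qquad
\omega(y)=0\quad(y\ge1).$$
For $b>0$, take $f(y)=\omega(y/b)$ if GRH is assumed, and
$f(y)=\omega(y/b)/\cosh(y/2)$ otherwise. In both cases the explicit formula gives
(see \cite[\S2]{Odlyzko})
\begin{equation}\label{eq:explicit}
\log\rd(L)\ge\gamma_0+\log8\pi-I_f+\frac{r_1}{d}\Bigl(\frac\pi2-J_f\Bigr)
-\frac{E_f}{d},
\end{equation}
where $\gamma_0+\log8\pi=3.801387\ldots$ and
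$$I_f=\int_0^\infty\frac{1-f(y)}{2\sinh(y/2)}\,dy,\qquad
J_f=\int_0^\infty\frac{1-f(y)}{2\cosh(y/2)}\,dy,$$
$$E_f=4\int_0^\infty f(y)\cosh(y/2)\,dy.$$
On $[0,1]$ we have $\omega'=-\pi(1-y)\sin\pi y$ and
$\omega''+\pi^2\omega=2\pi\sin\pi y$. It follows that
\begin{equation}\label{eq:omega}
0\le1-\omega(y)\le\frac{\pi^2y^2}{2},\qquad
\int_0^1\omega(y)e^{-zy}dy=\frac{z}{z^2+\pi^2}
+\frac{2\pi^2(1+e^{-z})}{(z^2+\pi^2)^2}.
\end{equation}

Assume GRH, and put $\kappa=\pi^2+b^2/4$. Expand $1/(2\sinh(y/2))$ as
$\sum_{j\ge0}e^{-(j+1/2)y}$. Use the integral in \eqref{eq:omega} for the term
$j=0$, and the inequality for the others. Since
$8\pi^2\sum_{j\ge1}(2j+1)^{-3}<4.09$, we obtain
$$J_f\le I_f\le\frac{2\pi^2}{\kappa}-\frac{2\pi^2b}{\kappa^2}+\frac{4.09}{b^2},
\qquad E_f=\frac{8\pi^2b\,(1+\cosh(b/2))}{\kappa^2}.$$
Numerically:
\begin{center}
\begin{tabular}{c|ccc}
$b$ & $18$ & $22$ & $32$\\ \hline
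$I_f<$ & $0.1869$ & $0.1340$ & $0.0694$\\
$E_f<$ & $698$ & $3\,037$ & $158\,900$
\end{tabular}
\end{center}
In cases (a) to (e), take $b=18,22,32,18,22$ respectively. Then
\eqref{eq:explicit} shows that $E_f/d$ exceeds, respectively,
$$0.0621,\quad 0.0283,\quad 0.0063,\quad 0.1463,\quad 0.0355.$$
The stated bounds follow.

In case (f), put $h(y)=1-\omega(y/b)$. Then
$$I_f=\log2+\int_0^\infty\frac{h(y)}{\sinh y}\,dy,\qquad
J_f=\frac\pi2-1+\int_0^\infty\frac{h(y)}{1+\cosh y}\,dy.$$
By \eqref{eq:omega}, each of these two integrals is at most
$7\pi^2\zeta(3)/(4b^2)$, and $E_f=16b/\pi^2$. With $b=32$, inequality
\eqref{eq:explicit} gives $\log\rd(L)>4.0676-51.9/d$. As $5.75\log2<3.9856$, we
get $d<640$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

Suppose that $G=\Gal(L/\Q)$ is not a $2$-group. The hypotheses pass to Galois
subfields, so we may assume that every proper quotient of $G$ is a $2$-group.
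Then $N=O^2(G)$ is the unique minimal normal subgroup of $G$. There are two
possibilities.
\begin{itemize}
\item $N$ is a power of a non-abelian simple group. Then its centralizer is
trivial, and $G$ embeds in $\Aut(N)$.
\item $N$ is elementary abelian of odd order. Then its centralizer is the product
of $N$ and a normal $2$-subgroup of $G$, which must be trivial. So $G/N$ embeds
in $\Aut(N)$. By Lemma \ref{lem:twoext}(2), $L/L^N$ is unramified.
\end{itemize}
If $M/\Q$ is Galois of $2$-power degree, then $\Gal(L/L\cap M)$ contains $N$.
Hence
\begin{equation}\label{eq:index}
|N|\cdot[M:\Q]\le[LM:\Q].
\end{equation}

\emph{Case} (1). Suppose that $N$ is non-abelian. The field $LM_5$ has wild
length at most $5$, so $\rd(LM_5)<2^{\lambda(20)}$ by \eqref{eq:rd}. Proposition
\ref{prop:degree}(b) and \eqref{eq:index} give $|N|\le105$. Thus $N=A_5$ and
$|G|\le120$, contrary to (B).

Suppose that $N$ is abelian. Since $L/L^N$ is unramified, the inertia groups of
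$LM_5$ are $2$-groups. So \eqref{eq:rd} holds for $LM_5$ with $r=18$, and
Proposition \ref{prop:degree}(a) gives $|N|\le11$. Either $N$ has prime order, or
$N=\F_3^2$ and $|G/N|\le16$. In both cases $|G|\le144$, contrary to (B).

\smallskip

\emph{Cases} (2) \emph{and} (3). Here $L^N=C_s$ for some $s$, by Lemma
\ref{lem:twoext}(3). Its wild length is at most $21$, so $s\le5$. If $N$ were
abelian, $LC_5/C_5$ would be an unramified abelian extension with group $N$. This
is excluded by (C), so $N$ is non-abelian.

In case (2), the field $LC_3$ is totally real of wild length at most $7$.
Proposition \ref{prop:degree}(f) and \eqref{eq:index} give $|N|<80$. So $N=A_5$
and $|G|\le120$, contrary to (B).

In case (3), the field $LC_5$ is totally real of wild length at most $21$.
Proposition \ref{prop:degree}(e) gives $|N|<2700<60^2$. So $N$ is one of the
simple groups in (D), and the $2$-subgroups of $G$ have order at most $32$. By
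Lemma \ref{lem:32}, $LC_5$ has in fact wild length at most $16$. Proposition
\ref{prop:degree}(d) now gives $|N|<150$. Again $N=A_5$, contrary to (B). This
proves Theorem \ref{thm:field}.

\subsection{Proof of Theorem \ref{thm:rep}}

We may assume that $\rho$ is irreducible. Let $V$ be its space, $L$ the field it
cuts out, $G=\Gal(L/\Q)\subset\GL(V)$, and $P$ a wild inertia group at $2$. Then
$P$ has length at most $n-1$. An irreducible representation of a $2$-group in
characteristic $2$ is trivial. So Theorem \ref{thm:field} settles every case but
one: GRH holds, $n=7$, and $P$ has length exactly $6$. We assume this and derive
a contradiction.

\begin{lemma}\label{lem:3200}
We have $|O^2(G)|<3200$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\F_2[P]$. Since $P$ has length $6$, we have
$I^6V\ne0$. So the subspaces $I^iV$ form a complete flag of $V$. This flag is
stable under the decomposition group, which normalizes $P$.

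The decomposition group acts on the successive quotients by characters of odd
order. These are unramified, because $\Z_2^\times$ is a pro-$2$ group. Hence the
inertia group is a $2$-group. Therefore \eqref{eq:rd} holds for $LM_6$ with
$r=22$. Inequality \eqref{eq:index} is valid with $N=O^2(G)$, so Proposition
\ref{prop:degree}(c) gives $2^{13}\,|O^2(G)|<26\,000\,000$.
\end{proof}

\begin{lemma}\label{lem:embed}
The group $P$ embeds in a product of $2$-groups of order at most $32$.
\end{lemma}

\begin{proof}
Suppose first that $G$ permutes seven lines whose direct sum is $V$. The subgroup
fixing each line is diagonal, so it has odd order. Hence $P$ embeds in the
symmetric group $S_7$, and $|P|\le16$.

Suppose now that there are no such lines. As $7$ is prime, Clifford's theorem
shows that every normal subgroup $R$ of $G$ is either scalar or irreducible. If
$R$ is irreducible, its centralizer is scalar and so has odd order. In that case
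$P$ embeds in $\Aut(R)$.

The generalized Fitting subgroup of $G$ contains its own centralizer, so it is
not scalar. Thus $G$ has a non-scalar normal subgroup $R$ which is either an
$\ell$-group for some prime $\ell$, or a central product of quasisimple groups.

Let $R$ be an $\ell$-group. Being irreducible of degree $7$ in characteristic
$2$, it is non-abelian and $\ell=7$. So $R\subset O^2(G)$, and $|R|\le7^4$ by
Lemma \ref{lem:3200}. Its Frattini quotient then has rank at most $3$. Since $P$
has order prime to $7$, it acts faithfully on this quotient. Hence $P$ embeds in
$\GL_3(\F_7)$. A Sylow $2$-subgroup of the latter lies in
$\GL_2(\F_7)\times\F_7^\times$, and is the product of groups of orders $32$ and
$2$.

Let $R$ be a central product of quasisimple groups. It is perfect, so
$R\subset O^2(G)$ and $|R|<3200<60^2$. Thus $R$ is quasisimple, and its simple
quotient $S$ is listed in (D). Since $\Aut(R)$ embeds in $\Aut(S)$, we get
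$|P|\le32$.
\end{proof}

The image of $P$ in each factor of Lemma \ref{lem:embed} has length at most $6$,
hence at most $4$ by Lemma \ref{lem:32}. So $P$ has length at most $4$. This
contradiction proves Theorem \ref{thm:rep}.

\section{Some consequences and a question}\label{sec:cons}
\setcounter{theorem}{0}
\renewcommand\thetheorem{\thesection.\arabic{theorem}}

Theorem \ref{thm:field} does not refer to a linear representation, so it applies
equally to other reductive groups. The role of the dimension is then played by
the Coxeter number.

\begin{co}
Let $\mathbf G$ be a connected reductive group over $\Fb$ whose simple factors
have Coxeter number at most $h$. Let $\rho:G_\Q\to\mathbf G(\Fb)$ be continuous
and unramified outside $2$. Then the image of $\rho$ is a $2$-group in each of
the following cases:
\begin{enumerate}
\item $h\le6$ and GRH holds;
\item $\rho$ is totally real and $h\le8$;
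\item $\rho$ is totally real, $h\le22$ and GRH holds.
\end{enumerate}
\end{co}

\begin{proof}
By \cite{BT}, the image $P$ of wild inertia lies in the unipotent radical of a
Borel subgroup. Let $\mathbf U_i$ be generated by the root subgroups of height at
least $i$. Then $[\mathbf U_i,\mathbf U_j]\subset\mathbf U_{i+j}$. The quotient
$\mathbf U_i/\mathbf U_{2i}$ is abelian and generated by involutions, so squares
of elements of $\mathbf U_i$ lie in $\mathbf U_{2i}$. By \eqref{eq:jennings},
$D_h(P)\subset\mathbf U_h=1$. Now apply Theorem \ref{thm:field}.
\end{proof}

Case (1) includes the types $B_3$, $C_3$, $D_4$ and $G_2$. Case (3) includes
$F_4$, $E_6$ and $E_7$. There are also consequences in characteristic zero.

\begin{co}\label{co:adic}
Assume GRH. Let $E/\Q_2$ be a finite extension and $n\le7$. Let
$\rho:G_\Q\to\GL_n(E)$ be continuous and unramified outside $2$. Then
$\rho(G_\Q)$ is a pro-$2$ group, and it equals the image of any inertia group at
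$2$.
\end{co}

\begin{proof}
By Theorem \ref{thm:rep}, the reduction of a stable lattice has trivial
semisimplification. So the image is a pro-$2$ group. The second assertion follows
from Lemma \ref{lem:twoext}(1).
\end{proof}

Rasmussen and Tamagawa \cite{RT} proved the next statement unconditionally for
abelian surfaces. They also showed that it fails in large dimension.

\begin{co}
Assume GRH. If $A$ is an abelian threefold over $\Q$ with good reduction outside
$2$, then $\Q(A[2^\infty])/\Q$ is a pro-$2$ extension. In particular $A(\Q)$ has a
point of order $2$.
\end{co}

\begin{proof}
Apply Corollary \ref{co:adic} to the $2$-adic Tate module. A $2$-group acting on
$A[2]$ fixes a nonzero vector.
\end{proof}

Our argument stops at $n=7$ for a numerical reason. For $n=8$ the wild length can
a priori be $7$. Theorem \ref{thm:local} then gives only the bound
$2^{\lambda(26)}=49.3\ldots$, which exceeds $8\pi e^{\gamma_0}$. We do not know
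the answer to the following, even under GRH.

\begin{question}
Is there an irreducible representation $G_\Q\to\GL_n(\Fb)$, unramified outside
$2$, with $8\le n\le15$?
\end{question}

\end{document}
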